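\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{
    colorlinks,
    linkcolor={red!60!black},
    citecolor={green!60!black},
    urlcolor={blue!60!black},
}
\usepackage[abbrev]{amsrefs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cl}{\mathsf{cl}}

\title{Network reliability from flames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the edges of a digraph $D$ with root $r$ fail independently with given probabilities. We give a fully polynomial
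randomized approximation scheme for the probability that no local edge-connectivity $\lambda_D(r,v)$ decreases.
In particular, the reliability of rooted $k$-edge-connectivity and of rooted $k$-vertex-connectivity can be approximated
in every digraph, with $k$ part of the input. The proof encodes the spanning sets of the flame greedoid of $D$ as the
common bases of two matroids, to which a recent counting algorithm applies. For arbitrary connectivity demands we obtain
an approximation scheme whose exponent is linear in the total connectivity of the vertices with a relaxed demand. This
exponent is optimal up to a constant factor under the randomized Exponential Time Hypothesis, even if only one demand is
relaxed.
\end{abstract}

\maketitle

\section{Introduction}

How likely is a network to keep its connectivity when its links fail at random? Let $D=(V,E)$ be a digraph with a root
$r\in V$. For $F\subseteq E$ and $v\in V-r$, let $\lambda_F(v)$ be the maximal number of pairwise edge-disjoint
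$r\rightarrow v$ paths in $(V,F)$. We call $F$ \emph{large} if $\lambda_F(v)=\lambda_E(v)$ for every $v\in V-r$. A theorem
of Lov\'asz describes the minimal large sets.

\begin{thm}[Lov\'asz, Theorem 2 of \cite{lovasz}]\label{lovasz thm}
Every $F\subseteq E$ has a subset $B$ such that, for each $v\in V-r$, we have $\lambda_B(v)=\lambda_F(v)$ and exactly
$\lambda_F(v)$ edges of $B$ enter $v$.
\end{thm}

An edge set $B$ in which every $v\in V-r$ has in-degree $\lambda_B(v)$ is a \emph{flame} \cite{calvillo}. Jo\'o
\cite{joo} proved that the flames in $D$ form a greedoid whose bases are the large flames. The large sets are therefore
the spanning sets of this greedoid, and our subject is the probability that a random edge set is one of them.

Given $p\in[0,1]^E$, let $E_p$ be the random set that contains each $e\in E$ independently with probability $p(e)$.
Computing reliabilities exactly is \#P-hard already for plain connectivity \cite{provanball}, so one asks for a fully
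polynomial randomized approximation scheme (FPRAS). Guo and Jerrum \cite{guojerrum} found one for the probability that an
undirected graph stays connected, or equivalently, that all vertices of the corresponding bidirected graph stay reachable
from $r$. They analysed the cluster-popping algorithm of Gorodezky and Pak \cite{gorodezkypak}, which can take
exponential time on other digraphs. Anari, Liu, Oveis Gharan and Vinzant \cite{alov} extended the result to the spanning
sets of any matroid. This covers our problem for acyclic digraphs, where the large flames are the bases of a matroid by a
theorem of Szeszl\'er \cite{szeszler}. Recently Feng, Fu and Guo \cite{fengfuguo} gave an FPRAS for the probability that
one given vertex stays reachable from $r$.

Our main result holds for all digraphs and all values of the connectivities.

\begin{thm}\label{main}
There is an FPRAS that, given a digraph $D=(V,E)$, a root $r\in V$ and a rational $p\in[0,1]^E$, approximates
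\[ \Prob(E_p\text{ is large}). \]
If this probability is positive, then one can also sample from the distribution of $E_p$ conditioned on being large, with
total variation error at most $\varepsilon$, in time polynomial in the input size and $1/\varepsilon$.
\end{thm}

Let $\kappa_F(v)$ be the maximal number of internally disjoint $r\rightarrow v$ paths in $(V,F)$.

\begin{cor}\label{applications}
Each of the following quantities has an FPRAS, where $D$, $r$, $p$, $k$, $t$ and $y$ are part of the input:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{app edge} $\Prob\bigl(\lambda_{E_p}(v)\geq k\text{ for all }v\in V-r\bigr)$,
\item\label{app vertex} $\Prob\bigl(\kappa_{E_p}(v)\geq k\text{ for all }v\in V-r\bigr)$ and
$\Prob\bigl(\kappa_{E_p}(v)=\kappa_E(v)\text{ for all }v\in V-r\bigr)$,
\item\label{app flow} $\Prob\bigl(\lambda_{E_p}(t)\geq k\bigr)$ for a vertex $t\in V-r$,
\item\label{app poly} the greedoid polynomial\footnote{This is
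$g(y)=\sum_{F\text{ large}}(y-1)^{|F|-\rho}$, where $\rho=\sum_{v\in V-r}\lambda_E(v)$; see \cite{bkl}. The value $g(1)$
is the number of large flames.} of the flame greedoid at a rational point $y\geq 1$.
\end{enumerate}
\end{cor}

By Edmonds' branching theorem \cite{edmondsbranchings}, \ref{app edge} is the probability that $k$ edge-disjoint spanning
arborescences rooted at $r$ survive. The case $k=1$ of \ref{app edge} contains the problem solved in \cite{guojerrum}, and
the case $k=1$ of \ref{app flow} is the problem solved in \cite{fengfuguo}. We know of no published FPRAS for
\ref{app edge} in general digraphs even for $k=1$, and of none for $k=2$ even in bidirected graphs. The undirected
analogue of \ref{app edge} is intractable for $k=2$: if $p$ is small enough, then the probability of staying
$2$-edge-connected reveals whether the graph is Hamiltonian.

Although the flame greedoid is not a matroid, we show that its spanning sets are described by a single matroid on twice
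as many elements. For $F\subseteq E$, let
\[ \tau(F):=(F\times\{1\})\cup((E\setminus F)\times\{0\}). \]

\begin{thm}\label{one matroid}
For every rooted digraph $D=(V,E)$ there is a matroid $L$ on $E\times\{0,1\}$ such that a set $F\subseteq E$ is large if
and only if $\tau(F)$ is a base of $L$. Given $D$, independence in $L$ can be tested in polynomial time.
\end{thm}

The sets $\tau(F)$ are the bases of a partition matroid. Thus the large sets correspond bijectively to the common bases of
two matroids, and we can use the following recent theorem as a black box. All the Markov chain analysis behind
Theorem \ref{main} is contained in it; the reduction to it is the contribution of the present paper.

\begin{thm}[OpenAI \cite{openai}; Chen and Liu, Theorem 1.2 of \cite{chenliu}]\label{common bases}
There is an FPRAS for the number of common bases of two matroids of equal rank on the same ground set, given by
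independence oracles.
\end{thm}

Finally, we ask what happens if some vertices are allowed to lose connectivity. A \emph{demand} is a function
$d\colon V-r\rightarrow\mathbb{Z}_+$ with $d\leq\lambda_E$. A vertex $v$ is \emph{relaxed} if $d(v)<\lambda_E(v)$ and $v$
is the head of an edge $e$ with $p(e)<1$. Let $s$ be the sum of $\lambda_E(v)$ over the relaxed vertices $v$.

\begin{thm}\label{demands}
The probability $\Prob(\lambda_{E_p}\geq d)$ has a randomized approximation scheme whose running time is $(|E|+1)^{s}$
times a polynomial. On the other hand, consider only acyclic digraphs with a single relaxed vertex. For these there is no
FPRAS unless $\mathsf{NP}=\mathsf{RP}$. Under the randomized Exponential Time Hypothesis, relative error $1/2$ cannot be
achieved for them in time $f(s)N^{o(s)}$ for any computable $f$, where $N$ is the input size.
\end{thm}

\section{Notation}

Digraphs are finite and loopless, and they may have parallel edges. We fix $D=(V,E)$ and $r\in V$. Edges with head $r$ lie
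on no path starting at $r$, so we assume that there are none. For $F\subseteq E$ and $X\subseteq V-r$, let $\varrho_F(X)$
be the number of edges of $F$ entering $X$, and let $i_F(X)$ be the number of edges of $F$ \emph{spanned} by $X$, that is,
having both ends in $X$. The function $\varrho_F$ is submodular and $i_F$ is supermodular. We abbreviate $\lambda_E$ to
$\lambda$ and put $\rho:=\sum_{v\in V-r}\lambda(v)$. By Menger's theorem,
\[ \lambda_F(v)=\min\{\varrho_F(X): v\in X\subseteq V-r\}. \]
For $F\subseteq H\subseteq E$, we say that $F$ is \emph{large in $H$} if $\lambda_F=\lambda_H$. We use the key lemma of
\cite{joo} in the following weaker form.

\begin{lem}[Jo\'o, Lemma 3.1 of \cite{joo}]\label{head lemma}
If $F\subseteq H\subseteq E$ and $F$ is not large in $H$, then there is an $e\in H\setminus F$ whose head $v$ satisfies
$\lambda_{F+e}(v)>\lambda_F(v)$.
\end{lem}

By submodularity, there is a unique smallest set $T_v$ with $v\in T_v\subseteq V-r$ and $\varrho_E(T_v)=\lambda(v)$. It
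can be found by a maximum flow computation. These sets were used by Lov\'asz \cite{lovasz} (see also
\cite{szeszler}*{Lemma 1}), and they satisfy
\begin{equation}\label{nested}
u\in T_v\ \Longrightarrow\ T_u\subseteq T_v.
\end{equation}
Indeed, $\varrho_E(T_u\cup T_v)\geq\lambda(v)$, so submodularity gives $\varrho_E(T_u\cap T_v)\leq\lambda(u)$, and the
minimality of $T_u$ applies.

A \emph{randomized approximation scheme} for a quantity $Z\geq0$ receives an instance and $\varepsilon,\delta\in(0,1)$,
and returns a number that is within $\varepsilon Z$ of $Z$ with probability at least $1-\delta$. It is an FPRAS if its
running time is polynomial in the input size, $1/\varepsilon$ and $\log(1/\delta)$. Rational numbers are encoded in binary.
For the standard facts about matroids and their algorithms we refer to \cite{schrijver}.

\section{The matroid of a rooted digraph}

Partition $V-r$ into \emph{classes}, putting $u$ and $v$ into the same class if $T_u=T_v$. For a class $K$, let $T_K$ be
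the common value of $T_v$ for $v\in K$, and let $\lambda_K:=\varrho_E(T_K)$. Then $K\subseteq T_K$ and
$\lambda(v)=\lambda_K$ for all $v\in K$. Moreover,
\begin{equation}\label{lower}
u\in T_K\setminus K\ \Longrightarrow\ T_u\subseteq T_K\setminus K.
\end{equation}
Here $T_u\subseteq T_K$ holds by \eqref{nested}. If $T_u$ contained some $v\in K$, then \eqref{nested} would give
$T_K=T_v\subseteq T_u$, and $u$ would belong to $K$.

Let $E_K$ be the set of edges with head in $K$, and let $\overline{E}_K:=E\setminus E_K$. We call $I\subseteq E_K$
\emph{sufficient} if
\[ \varrho_{I\cup\overline{E}_K}(X)\geq\lambda_K\quad\text{for every }X\subseteq V-r\text{ that meets }K. \]
In other words, no vertex of $K$ loses connectivity when only the edges in $E_K\setminus I$ fail. Theorem
\ref{one matroid} rests on the fact that failures in different classes do not interact.

\begin{lem}\label{key lemma}
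A set $F\subseteq E$ is large if and only if $F\cap E_K$ is sufficient for every class $K$.
\end{lem}
\begin{proof}
If $F$ is large, then so is $F\cup\overline{E}_K$, and hence $F\cap E_K$ is sufficient. For the converse we start from $E$
and delete the edges outside $F$ one class at a time. It is therefore enough to prove the following: if $H$ is large,
$E_K\subseteq H$, and $Z\subseteq E_K$ is such that $E_K\setminus Z$ is sufficient, then $H':=H\setminus Z$ is large.

Suppose that $H'$ is not large. Lemma \ref{head lemma} applied to $H'\subseteq H$ gives an edge of $Z$ whose head $v$
satisfies $\lambda_{H'}(v)<\lambda(v)$. Thus $v\in K$, and there is an $X\subseteq V-r$ with $v\in X$ and
$\varrho_{H'}(X)<\lambda_K$.

No edge of $Z$ enters $T_K$, because $\varrho_{E\setminus Z}(T_K)\geq\lambda_K=\varrho_E(T_K)$ by sufficiency. Hence all
edges of $Z$ are spanned by $T_K$, and
\[ \varrho_{H'}(X\cup T_K)=\varrho_H(X\cup T_K)\geq\lambda_K\geq\varrho_{H'}(T_K). \]
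By submodularity, $\varrho_{H'}(X\cap T_K)\leq\varrho_{H'}(X)<\lambda_K$. We may thus choose $X$ to be maximal subject to
\[ v\in X\subseteq T_K\quad\text{and}\quad\varrho_{H'}(X)<\lambda_K. \]

Let $u\in X\setminus K$. By \eqref{lower}, the set $X\cap T_u$ contains the head of no edge of $Z$, so
\[ \varrho_{H'}(X\cap T_u)=\varrho_H(X\cap T_u)\geq\lambda(u)\geq\varrho_{H'}(T_u). \]
Submodularity now gives $\varrho_{H'}(X\cup T_u)\leq\varrho_{H'}(X)$. Since $X\cup T_u\subseteq T_K$, the maximality of
$X$ implies $T_u\subseteq X$.

Assume that some $e\in E\setminus H$ enters $X$. As $E_K\subseteq H$, its head $u$ lies in $X\setminus K$. Then
$T_u\subseteq X$, so $e$ enters $T_u$ as well. This yields $\varrho_H(T_u)<\varrho_E(T_u)=\lambda(u)$, although $H$ is
large. So there is no such $e$, and $\varrho_{E\setminus Z}(X)=\varrho_{H'}(X)<\lambda_K$. This contradicts the
sufficiency of $E_K\setminus Z$.
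\end{proof}

Within a class the required connectivity is constant. This allows us to convert the cut condition into a counting
condition, as Frank \cite{frank} did for rooted $k$-connectivity. For a class $K$ and a set $X\subseteq V-r$ that meets
$K$, let
\[ b_K(X):=\lambda_K\,(|X\cap K|-1)+\varrho_{\overline{E}_K}(X). \]
Call $I\subseteq E_K$ \emph{sparse} if $i_I(X)\leq b_K(X)$ for all such $X$. All heads of edges in $I$ lie in $K$, so
$\sum_{u\in X\cap K}\varrho_I(u)=i_I(X)+\varrho_I(X)$. Consequently
\begin{equation}\label{count and cut}
b_K(X)-i_I(X)=\varrho_{I\cup\overline{E}_K}(X)-\lambda_K+\sum_{u\in X\cap K}\bigl(\lambda_K-\varrho_I(u)\bigr).
\end{equation}

\begin{lem}\label{count matroid}
The sparse subsets of $E_K$ are the independent sets of a matroid $M_K$, and sparsity can be tested in polynomial time.
\end{lem}
\begin{proof}
The empty set is sparse since $b_K\geq0$, and subsets of sparse sets are sparse. Let $I$ and $J$ be sparse, and suppose
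that $I+e$ is not sparse for any $e\in J\setminus I$. We have to show that $|J|\leq|I|$.

Call a set $X\subseteq V-r$ \emph{saturated} if it meets $K$ and $i_I(X)=b_K(X)$. If $X$ and $Y$ are saturated and
$X\cap Y$ meets $K$, then
\begin{align*}
b_K(X)+b_K(Y)=i_I(X)+i_I(Y)&\leq i_I(X\cap Y)+i_I(X\cup Y)\\
&\leq b_K(X\cap Y)+b_K(X\cup Y)\leq b_K(X)+b_K(Y),
\end{align*}
so $X\cup Y$ is saturated. Hence no two of the maximal saturated sets $X_1,\dots,X_q$ share a vertex of $K$, and every
edge of $E_K$ is spanned by at most one of them. Let $U$ be the set of edges of $E_K$ that are spanned by none of them. By
our assumption each edge of $J\setminus I$ is spanned by a saturated set, thus $J\cap U\subseteq I\cap U$. Therefore
\[ |J|=|J\cap U|+\sum_{j=1}^{q}i_J(X_j)\leq|I\cap U|+\sum_{j=1}^{q}b_K(X_j)=|I|. \]

To test whether $I$ is sparse, minimize the submodular function $b_K-i_I$ over the sets $X$ with $v\in X\subseteq V-r$,
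once for each $v\in K$.
\end{proof}

\begin{lem}\label{two matroids}
There are matroids $M_1$ and $M_2$ of rank $\rho$ on $E$, with polynomial-time independence tests, whose common bases are
exactly the large flames.
\end{lem}
\begin{proof}
Let $M$ be the direct sum of the matroids $M_K$ over all classes $K$. Let $M_2$ be the partition matroid whose bases are
the sets $B$ with $\varrho_B(v)=\lambda(v)$ for every $v\in V-r$; its rank is $\rho$. The large flames are exactly the
large bases of $M_2$. If $B$ is a base of $M_2$ and $I=B\cap E_K$, then the last sum in \eqref{count and cut} vanishes, so
$I$ is sparse if and only if it is sufficient. By Lemma \ref{key lemma}, a base of $M_2$ is thus large if and only if it
is independent in $M$. Theorem \ref{lovasz thm} shows that such a base exists, so $M$ has rank at least $\rho$. Let $M_1$
be the truncation of $M$ to rank $\rho$.
\end{proof}

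If all values $\lambda(v)$ are equal, then a description of this kind follows from the work of Edmonds
\cites{edmondsmatroids,edmondsbranchings}. For general digraphs, Szeszl\'er \cite{szeszler}*{Section 5} considered a
different pair of matroids, which may have further common bases. As a by-product, Lemma \ref{two matroids} turns the
minimum-cost problem raised in \cite{joo} into an instance of weighted matroid intersection.

By Theorem \ref{lovasz thm}, the large sets are the sets that contain a common base of $M_1$ and $M_2$. A large set may
contain exponentially many of them, and we need to count it only once. We achieve this by letting a matroid choose the
common base. The construction combines the usual passage to $M_1\oplus M_2^*$ with the induction of a matroid through a
bipartite graph, a device familiar from the theory of mixed matrices \cite{murota}. The latter is due to Rado \cite{rado}
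and Perfect \cite{perfect}: if a bipartite graph joins a set $S$ to the ground set of a matroid $N$, then the subsets of
$S$ that can be matched onto an independent set of $N$ are the independent sets of a matroid on $S$.

\begin{lem}\label{lift}
Let $M_1$ and $M_2$ be matroids of equal rank on a set $E$. There is a matroid $L$ of rank $|E|$ on $E\times\{0,1\}$ such
that $F\subseteq E$ contains a common base of $M_1$ and $M_2$ if and only if $\tau(F)$ is a base of $L$. Independence in
$L$ can be tested in polynomial time using independence oracles for $M_1$ and $M_2$.
\end{lem}
\begin{proof}
Let $E'=\{e':e\in E\}$ be a disjoint copy of $E$. Let $N$ be the direct sum of $M_1$ on $E$ and of the dual of $M_2$ on
$E'$. Then $N$ has rank $|E|$. For $B\subseteq E$, the set $B\cup(E\setminus B)'$ has $|E|$ elements, so it is independent
in $N$ if and only if $B$ is a base of both $M_1$ and $M_2$.

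For each $e\in E$, join $(e,1)$ to $e$ and to $e'$, and join $(e,0)$ only to $e'$. Let $L$ be the matroid on
$E\times\{0,1\}$ induced from $N$ by this bipartite graph. The graph has a perfect matching, so $L$ has the same rank as
$N$. The sets onto which $\tau(F)$ can be matched are precisely the sets $B\cup(E\setminus B)'$ with $B\subseteq F$. Hence
$\tau(F)$ is independent in $L$ if and only if $F$ contains a common base. As $|\tau(F)|=|E|$, it is then a base of $L$.

Whether a given set can be matched onto an independent set of $N$ is a matroid intersection problem on the edges of the
bipartite graph, which is solvable in polynomial time \cite{edmondsmatroids}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one matroid}]
Apply Lemma \ref{lift} to the matroids given by Lemma \ref{two matroids}. By Theorem \ref{lovasz thm}, a set is large if
and only if it contains a large flame.
\end{proof}

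\section{Random failures and algorithmic aspects}

Theorems \ref{one matroid} and \ref{common bases} settle the case where $p$ is constantly $1/2$. Other probabilities can
be simulated by fair coins connected in series and in parallel. We do this at the level of matroids, since subdividing an
edge of $D$ would create a vertex that has to be allowed to lose its connectivity.

\begin{lem}\label{probability lemma}
There is an FPRAS that, given a rational $p\in[0,1]^E$ and independence oracles for matroids $M_1$ and $M_2$ of equal rank
on a set $E$, approximates
\[ R(p):=\Prob(E_p\text{ contains a common base of }M_1\text{ and }M_2). \]
\end{lem}
\begin{proof}
Assume first that $p$ takes only the values $0$, $1/2$ and $1$, and let $h$ be the number of elements with $p(e)=1/2$. Then
$E_p$ is uniformly distributed on the $2^h$ sets $F$ with
\[ \{e:p(e)=1\}\subseteq F\subseteq\{e:p(e)>0\}. \]
The corresponding sets $\tau(F)$ are the bases of a partition matroid $Q$ of rank $|E|$ on $E\times\{0,1\}$. If $L$ is the
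matroid from Lemma \ref{lift}, then $2^hR(p)$ is the number of common bases of $L$ and $Q$. Theorem \ref{common bases}
gives an FPRAS for it.

Next assume that the denominators of all values of $p$ are powers of $2$. Take an element $e$ with
$p(e)\notin\{0,1/2,1\}$ and modify the instance in one of two ways.

If $p(e)>1/2$, replace $e$ in both matroids by two parallel copies $e_1$ and $e_2$, and set $p(e_1):=1/2$ and
$p(e_2):=2p(e)-1$. The new common bases arise from the old ones by replacing $e$, where it occurs, by one of its copies.
At least one copy is present with probability $p(e)$, so $R$ does not change.

If $p(e)<1/2$, replace $e$ by three elements $e_1$, $e_2$ and $g$. In $M_1$, rename $e$ as $e_1$ and add the uniform
matroid of rank one on $\{e_2,g\}$ as a direct summand. In $M_2$, rename $e$ as $e_2$ and add the uniform matroid of rank
one on $\{e_1,g\}$ as a direct summand. A new common base contains either $g$ and neither of $e_1,e_2$, or both of
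$e_1,e_2$ and not $g$. So the new common bases are the sets $B+g$ with $e\notin B$ and the sets $B-e+e_1+e_2$ with
$e\in B$, where $B$ runs over the old ones. Set $p(g):=1$, $p(e_1):=1/2$ and $p(e_2):=2p(e)$. Both $e_1$ and $e_2$ are
present with probability $p(e)$, so again $R$ does not change.

In either case the two ranks remain equal, and the denominator of $p(e_2)$ is half of the old denominator of $p(e)$. An
independence query for a new matroid reduces to at most one query for the old one. After polynomially many steps we thus
arrive at the first case, with polynomial-time oracles.

Finally, let $p$ be arbitrary. Round it down to a vector $p'$ whose denominators are powers of $2$ and which satisfies
\[ \Bigl(1-\frac{\varepsilon}{2|E|}\Bigr)p(e)\leq p'(e)\leq p(e)\quad\text{for all }e\in E. \]
Polynomially many bits suffice for this. We can generate $E_{p'}$ from $E_p$ by keeping each $e\in E_p$ independently with
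probability $p'(e)/p(e)$. Whatever $E_p$ is, all of its elements are kept with probability at least $1-\varepsilon/2$.
Hence $(1-\varepsilon/2)R(p)\leq R(p')\leq R(p)$, and it remains to approximate $R(p')$ with relative error
$\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the matroids of Lemma \ref{two matroids} we have $R(p)=\Prob(E_p\text{ is large})$, so Lemma
\ref{probability lemma} provides the FPRAS.

To sample, we decide about the edges one at a time as in \cite{jvv}, and record each decision by changing $p(e)$ to $0$ or
$1$. Let $p$ be the current vector and $e$ the next edge, and let $p_0$ and $p_1$ arise from $p$ by changing $p(e)$ to $0$
and to $1$, respectively. Conditioned on the earlier decisions and on $E_p$ being large, $e$ is present with probability
\[ \frac{p(e)R(p_1)}{p(e)R(p_1)+(1-p(e))R(p_0)}. \]
We can recognize $R(p_i)=0$ exactly by checking whether $\{f\in E:p_i(f)>0\}$ is large. Otherwise we estimate $R(p_i)$
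with relative error and failure probability at most $c\varepsilon/|E|$, where $c>0$ is a small absolute constant. Then
each of the $|E|$ decisions contributes at most $\varepsilon/|E|$ to the total variation error.
\end{proof}

\begin{proof}[Proof of Corollary \ref{applications}]
Every edge $e$ that we add below gets $p(e):=1$. We may assume $k\leq|E|$, as otherwise the probabilities involving $k$
are trivial.

\ref{app edge} If $\lambda(v)<k$ for some $v$, then the answer is $0$. Otherwise add a new root with $k$ parallel edges to
$r$. For each $F\subseteq E$, the connectivity of $v\in V-r$ from the new root is $\min\{k,\lambda_F(v)\}$. So the event in
question is that the surviving edges form a large set in the new digraph.

\ref{app vertex} Split each $v\in V-r$ into a vertex $v^-$ that inherits the ingoing edges and a vertex $v^+$ that inherits
the outgoing edges, and add an edge from $v^-$ to $v^+$. For each $F\subseteq E$, the edge-connectivities of $v^-$ and
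$v^+$ from $r$ are $\kappa_F(v)$ and $\min\{1,\kappa_F(v)\}$. Thus Theorem \ref{main} gives the second probability. For
the first one, check that $\kappa_E(v)\geq k$ for all $v$ and also add a new root as in \ref{app edge}.

\ref{app flow} Add $k$ parallel edges from $t$ to each vertex of $V\setminus\{r,t\}$. A nonempty $X\subseteq V-r$ is entered
by at least $k$ new edges if $t\notin X$, and by none if $t\in X$. Hence $\lambda_F(t)\geq k$ if and only if all
connectivities are at least $k$ after adding the new edges to $F$, and \ref{app edge} applies.

\ref{app poly} If $y>1$ and $p$ is constantly $(y-1)/y$, then
$g(y)=y^{|E|}(y-1)^{-\rho}\,\Prob(E_p\text{ is large})$. For $y=1$, combine Lemma \ref{two matroids} with Theorem
\ref{common bases}.
\end{proof}

\section{Relaxed demands}

Every edge set is large in a canonical superset. Grouping the outcomes of $E_p$ by this superset reduces arbitrary demands
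to Theorem \ref{main}. For $F\subseteq E$, let $\cl(F)$ consist of those $e\in E$ whose head $v$ satisfies
$\lambda_{F+e}(v)=\lambda_F(v)$. This set contains $F$ and can be computed in polynomial time.

\begin{lem}\label{closure}
The set $\cl(F)$ is the largest subset of $E$ in which $F$ is large. If $F$ is large in $H$, then $\cl(F)=\cl(H)$.
\end{lem}
\begin{proof}
By Lemma \ref{head lemma}, $F$ is large in $\cl(F)$. If $F$ is large in $H$, then $\lambda_{F+e}=\lambda_F$ for every
$e\in H$, so $H\subseteq\cl(F)$. This proves the first statement. In this situation $H$ is large in $\cl(F)$ and $F$ is
large in $\cl(H)$, so the first statement gives both inclusions between $\cl(F)$ and $\cl(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{demands}]
Let $A$ be the set of edges whose head is not relaxed, and let
\[ \mathcal{H}:=\{\cl(A\cup C): C\subseteq E,\ |C|\leq s,\ \lambda_{A\cup C}\geq d\}. \]
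This family can be listed by examining at most $(|E|+1)^s$ sets $C$. Let $F\subseteq E$ contain all edges with $p(e)=1$.
We claim that $\lambda_F\geq d$ if and only if $\cl(F)\in\mathcal{H}$.

If $\cl(F)\in\mathcal{H}$, then $\lambda_F=\lambda_{\cl(F)}\geq d$. Conversely, let $\lambda_F\geq d$ and $H:=\cl(F)$. If
$e\in A\setminus F$ has head $v$, then $p(e)<1$ and $v$ is not relaxed, so $\lambda_F(v)\geq d(v)=\lambda(v)$ and hence
$e\in H$. Thus $A\subseteq H$. By Theorem \ref{lovasz thm}, there is a flame $B$ that is large in $H$. The set
$C:=B\setminus A$ has exactly $\lambda_H(v)$ edges with head $v$ for each relaxed $v$ and no other edges, so $|C|\leq s$.
Since $B\subseteq A\cup C\subseteq H$, the set $A\cup C$ is large in $H$. Lemma \ref{closure} gives
$\cl(A\cup C)=\cl(H)=H$, so $H\in\mathcal{H}$ as claimed.

By Lemma \ref{closure}, a member $H$ of $\mathcal{H}$ equals $\cl(F)$ if and only if $F$ is a subset of $H$ that is large
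in $H$. Therefore
\[ \Prob(\lambda_{E_p}\geq d)=\sum_{H\in\mathcal{H}}\Prob(E_p\cap H\text{ is large in }H)\prod_{e\in E\setminus H}(1-p(e)). \]
We approximate each term by applying Theorem \ref{main} to $(V,H)$, with relative error $\varepsilon$ and failure
probability $\delta/|\mathcal{H}|$. All terms are non-negative, so the first part of the theorem follows.

For the second part we use the multicoloured clique problem. Its input is a graph $G$ on $n$ vertices with a partition
$C_1,\dots,C_j$ of $V(G)$, and it asks for a clique with one vertex from each part. This problem is NP-complete, and under
the randomized Exponential Time Hypothesis it has no randomized algorithm with running time $f(j)n^{o(j)}$ (see
\cite{cygan}*{Chapters 13 and 14}). After adding isolated vertices, we may assume that $j\geq2$ and that each part has at
least two vertices. We build an acyclic digraph from the root $r$ and the following vertices:
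\begin{itemize}
\item for each $i\leq j$, a vertex $x_i$ entered by two parallel edges from $r$;
\item for each $i\leq j$ and $a\in C_i$, a vertex $y_a$ entered by one edge from $x_i$;
\item a vertex $w$ entered by one edge $e_a$ from $y_a$ for each $a\in V(G)$;
\item for each $i\leq j$, a vertex $t_i$ entered by one edge from $w$ and by two edges from $x_h$ for each $h\neq i$;
\item for each non-adjacent pair $a\in C_i$, $b\in C_{i'}$ with $i<i'$, a vertex $t_{ab}$ entered by one edge from each of
$w$, $y_a$, $y_b$ and by two edges from $x_h$ for each $h\notin\{i,i'\}$.
\end{itemize}
Let $p(e_a):=q:=2^{-n-4}$ for all $a\in V(G)$, and let $p$ be $1$ on all other edges. Let $d(w):=0$ and
$d(v):=\lambda(v)$ for $v\neq w$. Then $w$ is the only relaxed vertex and $s=\lambda(w)=2j$.

Let $S$ be the set of those $a\in V(G)$ for which $e_a$ survives. The connectivities of the vertices $x_i$ and $y_a$ do
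not depend on $S$. Each of the vertices $t_i$ and $t_{ab}$ has in-degree $2j-1$. In a system of $2j-1$ edge-disjoint
$r\rightarrow t_i$ paths, the paths avoiding $w$ use up the edges into $x_h$ for all $h\neq i$, so the path through $w$ has
to pass through $x_i$. Thus such a system exists if and only if
\begin{equation}\label{first condition}
S\cap C_i\neq\varnothing.
\end{equation}
For $t_{ab}$, the paths avoiding $w$ use up the edges into $y_a$, into $y_b$ and into $x_h$ for all $h\notin\{i,i'\}$. They
leave one edge free into each of $x_i$ and $x_{i'}$. Thus $2j-1$ edge-disjoint $r\rightarrow t_{ab}$ paths exist if and
only if
\begin{equation}\label{second condition}
S\cap(C_i\cup C_{i'})\not\subseteq\{a,b\}.
\end{equation}
The set $S=V(G)$ satisfies all these conditions, so $\lambda(t_i)=\lambda(t_{ab})=2j-1$. Consequently the demands are met
if and only if $S$ satisfies \eqref{first condition} for every $t_i$ and \eqref{second condition} for every $t_{ab}$. Such
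a set $S$ has at least $j$ elements, and those with exactly $j$ elements are the multicoloured cliques.

If $G$ has a multicoloured clique, then $\Prob(\lambda_{E_p}\geq d)\geq q^j(1-q)^n\geq q^j/2$. Otherwise
$\Prob(\lambda_{E_p}\geq d)\leq\Prob(|S|>j)\leq2^nq^{j+1}=q^j/16$. An estimate with relative error $1/2$ distinguishes the
two cases. The instance has size polynomial in $n$ and $s=2j$, so both lower bounds follow.
\end{proof}

\section{Outlook}

We made no attempt to optimize the running time in Theorem \ref{main}. It is governed by a general algorithm for common
bases, and each query of that algorithm is answered by a matroid intersection.

\begin{quest}
Is there a Markov chain that works directly with subdigraphs and cuts and samples large sets in time bounded by a
polynomial of small degree?
\end{quest}

Our reduction needs the failures to be independent. Prescribing their number would add a third matroid to the two that we
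intersect, and we do not know how to handle this.

\begin{quest}
Is there an FPRAS for the number of large sets of a given size?
\end{quest}

By Lemma \ref{probability lemma}, the spanning sets of a greedoid can be counted approximately whenever its bases are given
as the common bases of two matroids. This includes matroids, and by Lemma \ref{two matroids} it includes flame greedoids.

\begin{quest}
For which greedoids are the bases the common bases of two matroids on the same ground set?
\end{quest}

\end{document}
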